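# Multiple-Source Single-Sink Maximum Flow in Directed Planar Graphs in Deterministic Linear Time for Short Capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm for maximum flow in directed planar graphs with many sources and one sink. It takes $O(n)$ time for integer capacities up to $n^{O(1/\log\log n)}$, and $O(n\log\log(nU))$ time for integer capacities up to $U$. For real capacities, one of its components gives an $O(n\log \mathrm{diameter})$ algorithm.

## 1 Introduction

Planar graphs have been a test case for maximum-flow algorithms ever since Ford and Fulkerson posed the problem. With one source and one sink, a directed planar graph on $n$ nodes can be handled in $O(n\log n)$ time [2], and in $O(n)$ time if the capacities are bounded integers [5].

Several sources are harder, because joining them to a common source destroys planarity [16]. For a single sink, Klein and Mozes [13] obtained $O(\mathrm{diam}\cdot n\log n)$ time, where $\mathrm{diam}$ is the diameter of the face-vertex incidence graph. Borradaile et al. [3] obtained $O(n\log^3 n)$ time for any number of sinks, and Gawrychowski and Karczmarz [8] improved this to $O(n\log^3 n/\log^2\log n)$. We prove the following.

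**Theorem 1.** Given a directed planar graph with integer capacities at most $U$, a set of sources and a sink, a maximum flow can be computed deterministically in $O(n\log\log(nU))$ time on a word RAM. If $U\le n^{O(1/\log\log n)}$, the time is $O(n)$.

**Theorem 2.** With real capacities, a maximum flow can be computed deterministically in $O(n\log(2+\mathrm{diam}))$ time, using only additions, subtractions and comparisons of capacities.

The algorithm assembles the graph from disks and represents each disk by a matrix of dual distances. Disks with short boundaries are glued by exact matrix updates, several entries at a time. The remaining gluings have few boundary edges in total. We handle them by repeatedly optimizing over sparse approximations of the dual distances.

The statement one would most like is linear time for all capacities. We do not reach it: for polynomially bounded capacities a factor of $\log\log n$ remains.

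### 1.1 Applications

Klein and Mozes [13] reduce a segmentation problem with simply connected foreground regions to this flow problem. When the weights have $O(\log n/\log\log n)$ bits, Theorem 1 solves it in linear time. With unit capacities, the theorem finds in linear time a largest set of arc-disjoint paths from a set of nodes to a given node.

### 1.2 Related Work

For general graphs with polynomially bounded integer capacities, maximum flow can be computed in $m^{1+o(1)}$ time deterministically [4]. A recent preprint gives $m\log^{O(1)}n$ expected time [19]. We call the deterministic algorithm as a subroutine, on instances small enough to absorb its overhead.

When every supply and demand is prescribed, planar flow reduces to shortest paths with negative lengths [16]. That problem has recently been solved in $O(n\log n)$ time [20]. Our algorithm must also decide how much each source sends.

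Several of our ideas have precedents. Removing negative dual cycles by withholding flow is due to Klein and Mozes [13], and moving excess to the boundary of a piece is used in [3]. Matrices of boundary distances come from [6]. Their use on pieces of polylogarithmic size comes from [10]. Lemma 10 adapts Thorup's idea of recording the first and last contact with a separating path [18], and uses ball growing [1].

## 2 Preliminaries

Let $L=\lceil\log(nU)\rceil$. Words have $\Omega(L)$ bits, and $\tilde O(\cdot)$ hides factors $L^{O(1)}$. We assume that $G$ is embedded, connected and simple. Each of the two darts of an edge has a nonnegative capacity.

For Theorem 1, first triangulate $G$ with zero-capacity edges. Then replace each node by a balanced tree whose internal nodes have degree three and whose leaves are the incident edges, in order. The root inherits the role of source or sink. A tree edge with $k$ leaves below it gets capacity $kU$ in both directions.

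This preserves the problem. The new graph, again called $G$, is cubic and has $O(n)$ nodes. Its dual is a simple triangulation. For every $k$, only $O(n/k)$ of its edges have capacity above $kU$.

### 2.1 Flow

The *supply* of a source is the total capacity of the darts leaving it. Other vertices have supply zero. The *excess* of a vertex is its supply plus its net inflow.

A *preflow* respects the capacities and has nonnegative excess everywhere except at the sink $t$. It is maximum if and only if no vertex with positive excess has a residual path to $t$. In a planar graph, a preflow can be turned into a flow of the same value in linear time [11, 13].

We subdivide each edge by a vertex called a *port*. Both halves keep the capacities of the edge.

### 2.2 Disks and Dual Distances

A *disk* is a network drawn in a closed topological disk. It meets the boundary circle in degree-one vertices called *ends*, and every component contains an end. Number the ends $1,\dots,b$ clockwise. *Gate* $k$ is the arc of the circle between ends $k$ and $k+1$, so gates $0$ and $b$ are the same arc.

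Each interior vertex has a prescribed nonnegative excess. A flow assignment is *admissible* if it respects the capacities and has these excesses. Its *profile* is the vector $(\varphi_0,\dots,\varphi_b)$, defined up to an additive constant, in which $\varphi_k-\varphi_{k-1}$ is the flow into end $k$.

The *matrix* of the disk is
$$D(i,j)=\max(\varphi_j-\varphi_i),$$
where the maximum is over admissible flows. Changing the first gate only rotates $D$ and adds constants to its rows and columns. The *residual matrix* for a profile $\varphi$ is $d(i,j)=D(i,j)-\varphi_j+\varphi_i$.

A disk is *settled* if it has an admissible flow in which no interior vertex with positive excess has a residual path to an end.

**Lemma 1.** Fix an admissible flow, with profile $\varphi$ and residual matrix $d$.

(a) $d(i,j)$ is the dual distance from gate $i$ to gate $j$, with residual capacities as lengths. A vector $\varphi+\psi$ is a profile if and only if $\psi_j-\psi_i\le d(i,j)$ for all $i,j$.

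(b) If gates $i,i',j,j'$ occur in this cyclic order, in either direction, then
$$d(i,j')+d(i',j)\le d(i,j)+d(i',j').\tag{1}$$
The same holds for $D$.

(c) In a settled disk, every admissible flow witnesses that the disk is settled, and some admissible flow has a nondecreasing profile.

*Proof.* Merge the ends into one vertex. Two admissible flows then differ by a circulation, which is given by a potential on the faces [16]. The capacities are difference constraints on this potential. Eliminating the faces that are not gates gives (a). Dual paths from $i$ to $j$ and from $i'$ to $j'$ must meet, and exchanging their suffixes gives (b).

For (c), take a witnessing flow. Let $A$ be the set reachable by residual paths from the interior vertices with positive excess. It contains no end, and all darts leaving it are saturated. The net flow out of $A$ is fixed by the excesses, so these darts are saturated in every admissible flow.

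Now decompose the flow into paths and cycles. A path that starts at an end cannot finish in the interior, since its reverse would be a residual path from a vertex with positive excess to an end. Deleting all paths that start at ends therefore leaves an admissible flow with a nondecreasing profile. ∎

Halving the sequence of gates recursively splits the off-diagonal entries of $d$ into rectangles, with each gate in $O(\log b)$ of them. By (1), each rectangle is a Monge matrix once its columns are reversed.

### 2.3 Known Results

**(T1)** [14] The faces of a simple plane triangulation with $m$ vertices can be split recursively in $O(m)$ time, giving a binary tree of depth $O(\log m)$. A region with $m'$ vertices is split along $O(\sqrt{m'})$ vertices, and region sizes decrease geometrically. For every $r$ above a constant, the tree contains an *$r$-division*. This consists of $O(1+m/r)$ regions, each with at most $r$ vertices and with $O(\sqrt r)$ boundary vertices on $O(1)$ faces.

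Descendants of these regions also have $O(\sqrt r)$ boundary vertices. Hence only $O(m/z^2)$ regions of the tree have more than $z$ boundary vertices.

**(T2)** [6, 12] Suppose we have constant-time access to Monge matrices with $N$ rows and columns in total. After $\tilde O(N)$ preprocessing, the minimum of a contiguous submatrix can be found in $\tilde O(1)$ time. If the entries are nonnegative arc lengths, Dijkstra's algorithm on their union with $m$ further arcs takes $\tilde O(N+m)$ time.

**(T3)** [17] Let two faces of a strongly connected plane digraph with nonnegative lengths be bounded by simple cycles. One shortest-path computation, which takes linear time [9], yields two paths between the faces with the following property. From any vertex of the first face to any vertex of the second, some shortest path crosses at most one of the two paths.

**(T4)** [4] Minimum-cost flow with integer data can be solved deterministically in $m^{1+o(1)}\log U'\log C'$ time, where $U'$ and $C'$ bound the capacities and costs. We use the dual form: minimize a sum of terms $|u+x_g-x_{g'}|$ subject to constraints $x_j-x_i\le\ell$. With $m$ terms and constraints, and integer data of $\tilde O(1)$ bits, an integer optimum is found in $\tilde O(m^{1.1})$ time.

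**(T5)** [15] A vertex-weighted plane triangulation with $m$ vertices has a cycle of $O(\sqrt m)$ vertices with at most two thirds of the weight strictly on either side. It can be found in $O(m)$ time.

## 3 The Algorithm

A *gluing* takes disks, called its *tiles*, and joins pairs of ends into ports so that the result is a disk. Its *size* is the total number of ends of its tiles. To *execute* a gluing of settled tiles is to prescribe excesses for the new ports so that the result is settled, and to compute its matrix. A single node with prescribed excess zero is a settled disk with three ends.

A *plan* is a tree of gluings that builds $V\setminus\{t\}$ from single nodes. Each disk in it is a connected set of nodes with a connected complement.

Let $h=L^{2c}$ for a sufficiently large constant $c$, and let $H=h^7$. Cutting the plan at every disk with at most $h$ ends divides it into *parts*. A part is *small* if all its gluings have size at most $H$, and *big* otherwise.

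> **Algorithm 1.** Multiple-source single-sink maximum flow
>
> 1. Compute a plan.
> 2. Process its parts from the leaves up.
>    - In a small part, execute each gluing by Zip.
>    - Treat a big part as a single gluing. Prescribe the excesses by Drain, and compute the matrix by Measure.
> 3. Choose a profile of $V\setminus\{t\}$, and extend it down the plan to the single nodes.
> 4. Convert the resulting preflow into a flow.

Zip joins adjacent ends one pair at a time, and leaves the least possible nonnegative excess at each new port. Measure computes dual distances from each of the at most $h$ gates of the new disk. Both are implemented in Section 4.2.

We now describe Drain. Its tiles have at most $h$ ends each, and $N$ ends in total. Let $\Pi$ be the set of new ports. Merge the ends that stay open into one vertex, which we also call $t$.

A *state* gives each tile an admissible flow, stored as a profile. It must give each $p\in\Pi$ an excess $e(p)\ge0$, where $e(p)$ is the total flow into the two ends of $p$. The *value* of a state is the flow into $t$. A vector $y\ge 0$ on $\Pi$ is *routable* if the residual network can send $y(p)$ units from every $p$ to $t$ simultaneously.

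Drain uses a procedure Filter. Given an integer vector $y\ge0$, Filter returns a set $Z\subseteq\Pi$ and an integer routing of the restriction of $y$ to $\Pi\setminus Z$. It guarantees that every routable vector has total at most $y(\Pi)$ on $Z$.

> **Algorithm 2.** Drain
>
> 1. Give each tile a nondecreasing profile.
> 2. Multiply all capacities and flows by an integer $S=2^{O(L)}$. Choose $J=O(L)$ so that $2^J$ exceeds the total excess and $S\ge2(J+1)N$.
> 3. Repeat $O(L^2)$ times:
>    - Set $A=\Pi$.
>    - For $j=J,\dots,0$, call Filter on $\lfloor e/2^j\rfloor$ restricted to $A$, and remove the returned set from $A$.
>    - Add the largest of these $J+1$ routings to the state.
> 4. Divide by $S$, and round to an integer state without decreasing the value.

Filter temporarily allows flow to bypass the capacities along auxiliary edges. Draw an edge along each gate of each tile, joining the two adjacent vertices of $\Pi\cup\{t\}$. The result is a connected plane graph in which every tile is a face. Split each other face into faces with at most three sides, and regard these as empty tiles with residual matrix zero. Call the resulting graph $M$.

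We partition the edges of $M$ into sets $E_1,\dots,E_\ell$, with $\ell=O(\log N)$. At stage $j$, consider each component of the dual $M^*$ after $E_1,\dots,E_{j-1}$ are deleted. Subdivide its edges, triangulate it, and take a cycle from (T5) that balances the number of edges. The edges of the component that meet this cycle go into $E_j$. A component with $N'$ edges contributes $O(\min\{N',h\sqrt{N'}\})$ edges.

The *level-$j$ problem* is to route $y$ when the edges of $E_1,\dots,E_j$ may also be used, with unlimited capacity in both directions. Its objective is to minimize the total flow on $E_j$.

For $j=\ell,\dots,1$, Filter solves the level-$j$ problem. It then searches from the tails of the flow-carrying edges of $E_j$, following residual darts and edges of $E_1,\dots,E_{j-1}$. It sets $y$ to zero on the set $Z_j$ of ports reached. Finally, it returns $Z=\bigcup_j Z_j$.

## 4 Correctness and Analysis

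### 4.1 Correctness

We begin with the plan. A *hierarchy* on a node set is a binary tree with these nodes as leaves. Each tree vertex $x$ stands for the set of leaves below it. Let $b(x)$ be the total number of edges of $G$ leaving the two children of $x$.

**Lemma 2.** Let $W$ and its complement be connected. A hierarchy on $W$ yields a plan for $W$ in $O(\sum_x b(x))$ time. The gluings associated with $x$ have total size $O(b(x))$, and they involve only edges that leave a child of $x$. The tiles of each gluing can be drawn as one disk in which the pairs to be joined do not cross and enclose no end that stays open.

*Proof.* For a connected set $C\subseteq W$, call a component of $G-C$ a *hole* unless it contains $V\setminus W$. Let $C^+$ be $C$ together with its holes. The set $C^+$ and every hole are connected and have connected complements. Neither $W$ nor a single node has holes, the latter because $G$ is 3-connected.

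Let $C$ be a component of $x$, and let $C_1,C_2,\dots$ be the components of the children of $x$ inside $C$. The sets $C_i^+$ and the holes of all the $C_i$ and of $C$ form a laminar family. Each hole of a $C_i$, and also $C^+$, is the disjoint union of the maximal sets it contains among the $C_j^+$ and the holes of $C$. We take these as its tiles.

Each set serves as a tile once. Indeed, if a hole of $C_i$ lies strictly inside another set built here, then so does $C_i^+$. All ends involved belong to edges that leave some $C_i$, which gives the size bound.

A tile is contained in the set it helps to build. When the two are equal, a hole is built from a hole of the parent or from some $C_j^+$, and $C^+$ is built from some $C_j^+$. So there are no circular dependencies.

Components are found bottom-up by contracting the $C_i$. Holes are found top-down, from the block-cut tree of the graph in which the $C_i$ and the components of $G-C$ are contracted. Both graphs have $O(b(x))$ edges.

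For the drawing, take a spanning tree of the adjacencies between tiles, and connect the tiles by thin strips beside its edges. Then read the ends around the resulting disk, starting at one that stays open. The pairs do not cross, by planarity. No pair encloses an open end, because the open ends all lead to the connected complement. ∎

Thus a gluing can be carried out by repeatedly joining adjacent ends. A disjoint union of settled disks is settled, so the next lemma proves Zip correct.

**Lemma 3.** Join ends $k$ and $k+1$ of a settled disk into a port with excess $a=\max\{0,-D(k+1,k-1)\}$. The result is settled.

*Proof.* The least possible total flow into the two ends is $-D(k+1,k-1)$. By Lemma 1(c), the greatest is nonnegative. So some admissible flow has total exactly $a$.

The saturated cut from the proof of Lemma 1(c) still confines the old excess. If $a>0$, a residual path from the new port to an end would lower the total below its minimum. ∎

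**Lemma 4.** Filter meets its specification.

*Proof.* The level-$\ell$ problem is feasible because $M$ is connected. Consider an optimal solution at level $j$. Let $X$ be the set of all vertices reached by the search, including those inside tiles.

First, $t\notin X$. Decompose the solution into paths and cycles, and consider an edge of $E_j$ that carries flow. It lies on no cycle, since cancelling the cycle would improve the solution. So it lies on a path to $t$. If the search could reach $t$ from its tail, diverting a little of this path along that route would also improve the solution.

No flow enters $X$, for three reasons. Flow on a real dart makes its reverse residual. The tail of every flow-carrying edge of $E_j$ is in $X$. And no edge of $E_1,\dots,E_{j-1}$ crosses the boundary of $X$.

Every real dart leaving $X$ is saturated. So in the residual network of the current state, these darts have total capacity at most $y(Z_j)$.

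Paths that start outside $X$ stay outside, and therefore avoid $E_j$. Hence, once $y$ is zeroed on $Z_j$, it can be routed using only $E_1,\dots,E_{j-1}$ as extra edges. The next level is therefore feasible, and after level 1 the vector is routable.

The cuts found at all levels separate $Z$ from $t$. Their total capacity is at most the original $y(\Pi)$. ∎

**Lemma 5.** After line 3 of Drain, the value is less than $S$ below the maximum.

*Proof.* Let $R$ be the remaining gap at the start of a repetition. It equals the largest total of a routable vector that is at most $e$. Let $v_j$ be the amount routed by call $j$, and put $v_{J+1}=0$.

The input to call $j$ has total at most $2v_{j+1}+N$. By Lemma 4, this bounds what can be routed from the ports that the call removes. The ports never removed have total excess $v_0$. Hence
$$R\le (2J+3)\max_j v_j+(J+1)N.$$
While $R\ge2(J+1)N$, each repetition therefore removes a fraction $\Omega(1/L)$ of $R$. Initially $R<2^J$, so $O(L^2)$ repetitions suffice. ∎

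**Lemma 6.** The rounding in line 4 of Drain can be done in $O(hN)+\tilde O(N)$ time.

*Proof.* The gates of the original tiles lie in faces of $G$. Use the residual matrices to compute distances from one of these faces to all the others, and add the distances to the profiles. This changes neither the excesses nor the value. Every such face is now reachable by entries equal to zero.

Grow a spanning tree of zero entries, letting each scanned face adopt all its unvisited out-neighbours. Draw the tree arcs as chords of the tiles. No two chords cross. Indeed, if $a\to c$ crossed $a'\to c'$, then (1) would make $d(a,c')$ and $d(a',c)$ zero, and the face scanned first would have adopted both $c$ and $c'$.

The chords cut the tiles into *cells*. By planar duality, the cells and $t$, joined through the ports, form a tree. Root it at $t$, and process the cells from the leaves up.

In each cell, choose new values on its gates that maximize the flow into the end leading to its parent. The values must satisfy three kinds of constraints:

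- the bounds $D$ between gates of the cell;
- equality in these bounds along the chords;
- nonnegative excess at the ports leading to its children.

These are difference constraints with integer bounds, because the children have already been rounded. The current values satisfy them, because the flow from each child has not decreased. So a dense Dijkstra computation on reduced lengths gives an optimal integer solution.

The cells of a tile agree along the chords up to additive constants, so their values combine into one vector $\varphi$. Put $r(i,j)=D(i,j)-\varphi_j+\varphi_i$. If $i\to j$ crosses a chord $a\to c$, then $r(a,c)=0$, and (1) gives $r(i,j)\ge r(i,c)+r(a,j)$. Both pairs on the right cross fewer chords. By induction $r\ge0$, so $\varphi$ is a profile. The flow into $t$ has not decreased. ∎

The rounded value is an integer greater than the integer maximum minus one, so it is maximum. Hence no port with positive excess has a residual path to $t$. By Lemma 1(c), the excess inside the tiles is still confined. So Drain produces a settled disk.

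By induction, $V\setminus\{t\}$ is settled. Any admissible flow in it extends over the last three half-edges to a maximum preflow. This proves Algorithm 1 correct.

### 4.2 Efficient Implementation

Call an edge *heavy* if its capacity exceeds $H^2LU$. An entry of a matrix is bounded in absolute value by the total capacity of the ends. So the matrices that we build without heavy edges have entries of $\beta=O(\log U+\log L)$ bits. Let
$$\lambda=\max\{1,\lfloor\sqrt{\varepsilon\log n/\beta}\rfloor\}$$
for a small constant $\varepsilon>0$. When a heavy edge is involved, we use $\lambda=1$.

We store matrices in *blocks* of side $O(\lambda)$. Tables built in $o(n)$ time let us apply any fixed operation to a constant number of blocks in constant time. One example is the min-plus product $\otimes$.

For a $B\times B$ matrix, the following operations then take $O(B+B^2/\lambda^2)$ time: adding a matrix, adding constants to rows and columns, and rotating, duplicating or deleting rows and columns.

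**Lemma 7.** Zip executes a gluing of size $B$ in $O(B\log B+B^2/\lambda^2)$ time. A profile of the result can be extended to the tiles in the same time.

*Proof.* We first form the matrix of the disjoint union of the tiles. For two collections of tiles, it is the sum of their matrices after duplicating rows and columns. So split the tiles into one tile and two collections with at most $B/2$ ends each, recurse, and add. This is within the stated time.

Give each end $p$ its own copies $p^-,p^+$ of its two gates. They are *live* until $p$ is joined. We join the pairs $p<q$ in order of $q$. By Lemma 3, joining a pair means imposing
$$\varphi(q^+)-\varphi(p^-)=\max\{D(p^+,q^-),\,-D(q^+,p^-)\}.$$
Here $D(p^+,q^-)$ is the total excess of the ports already made between $p$ and $q$. On the live gates, $D$ remains the matrix of a disk up to constants added to rows and columns. It therefore satisfies (1). Entries of dead gates are ignored.

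*Rounds.* Divide the ends into groups of $\lambda$ consecutive ones, and scan the groups in order. The *window* $W$ consists of the current group and the last earlier group that has live gates, if there is one.

A *round* joins pairs with right end in the current group for as long as their left ends lie in $W$. Afterwards, either the current group is finished or the earlier group is dead. So there are $O(m)$ rounds, where $m=1+B/\lambda$. Between rounds, $O(1)$ groups enter or leave the window, and they are adjacent to it in the cyclic order of live groups.

The new matrix $C$ on $W$ is obtained with one lookup per pair. The new matrix on all gates is $\min(D,E)$, where
$$E=D[\cdot,W]\otimes C\otimes D[W,\cdot].$$
We store the two factors $D[\cdot,W]\otimes C$ and $D[W,\cdot]$. They give any block of $E$ in constant time. Blocks on the diagonal and in the rows and columns of $W$ are updated explicitly. It remains to update the other blocks in $O(m)$ amortized time.

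*The staircase.* Order the live gates outside $W$, starting just after $W$. Call $(i,j)$ *covered* if $E(i,j)\le D(i,j)$. Suppose $i'\le i\le j\le j'$. For $g,g'\in W$, inequality (1) gives
$$D(i',g)-D(i',j)\le D(i,g)-D(i,j),$$
$$D(g',j')-D(i',j')\le D(g',j)-D(i',j).$$
So if $(i,j)$ is covered, then $(i',j')$ is covered. Above the diagonal, the fully covered blocks therefore form a staircase, and each antidiagonal has at most one partly covered block. The situation below the diagonal is symmetric.

Represent each half of a block row by a stack whose top is next to the window. An item is either an explicit block, or a range of blocks that refers to the factors of an earlier round.

Above the diagonal, visit the rows from last to first. In each row, discard the suffix known from the previous row to be fully covered. Then inspect blocks from the top of the stack until reaching the diagonal or a block with no covered entry. Push back the partly covered blocks explicitly, followed by one item for the fully covered suffix.

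The edge of the staircase moves in one direction only. So a round makes $O(m)$ inspections and pushes, and pops are charged to pushes. Moving a group into or out of the window also takes $O(m)$ operations. The total over all rounds is $O(m^2+B)$.

To extend a profile, go through the rounds backwards. For a gate $g$ that died in a round, set $\varphi(g)=\min_i\{\varphi(i)+(D[\cdot,W]\otimes C)(i,g)\}$, where $i$ ranges over the gates that survived the round. ∎

Lemma 7 also implements line 1 of Drain. Glue a tile with $b$ ends to an auxiliary node. This node has $b$ half-edges that admit flow only toward it, and one outlet, all of large capacity. By Lemma 1(c), every new port gets excess zero. Extending any profile of the result gives the tile a nondecreasing profile. This takes $O(b^2)$ time per tile, and $O(hN)$ in total.

The next two lemmas replace a residual matrix $d$ with $b$ gates by sparse graphs.

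**Lemma 8.** In $\tilde O(b)$ time we can build an auxiliary digraph with the following property. Given a gate $i$ and a range of other gates, we can attach a new vertex to it by $\tilde O(1)$ arcs so that this vertex reaches exactly the gates in the range. Its distance to each such gate $j$ is between $d(i,j)/2$ and $d(i,j)$.

*Proof.* Consider one Monge rectangle. Using (T2), write its entries as $a_i+b_j+\mu(i,j)$ by subtracting first the row minima and then the column minima. Then $\mu\ge0$, and $\mu$ has a zero in every row and column.

Suppose $\mu(i,j_0)=0$ and $j_0<j<j'$. Choose $i'$ with $\mu(i',j)=0$. If $i'\le i$, the Monge inequality gives $\mu(i,j)=0$. If $i'>i$, it gives $\mu(i,j)\le\mu(i,j')$. So row $i$ is nondecreasing to the right of $j_0$, and by symmetry it is nonincreasing to the left.

Rounding the positive entries down to powers of two thus splits each row into $\tilde O(1)$ constant intervals, which we find by binary search. Build a segment tree on the columns, with downward arcs of length zero and an arc of length $b_j$ from leaf $j$ to gate $j$. Attach the new vertex to the tree nodes covering each interval within the range. These arcs have length $a_i$ plus the rounded value. ∎

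**Lemma 9.** In $\tilde O(b)$ time we can build a digraph that represents residual reachability between the ends of a tile.

*Proof.* Call a cyclic interval of ends *closed* if the entry of $d$ from its first gate to its last is zero. By Lemma 1(a), $p$ reaches $q$ exactly when no closed interval contains $q$ but not $p$.

Halve the sequence of ends recursively, and let $P\ni p$ and $Q\ni q$ be two sibling intervals. A closed interval that contains $q$ but not $p$ is of one of three kinds:

- It contains all of $Q$. Whether one exists depends only on $p$.
- It misses all of $P$. Whether one exists depends only on $q$.
- It has one bounding gate inside $P$ and one inside $Q$. For a given $p$, such intervals exclude a prefix and a suffix of $Q$.

Delete the ends of $Q$ that are excluded by the second kind. Then each $p$ reaches an interval of the remaining ones, possibly empty. Submatrix queries (T2) and binary search find all these intervals, and a segment tree represents them. ∎

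The following lemma is what makes the deterministic solver (T4) affordable. A *tile network* consists of tiles drawn with disjoint interiors in a disk. Each gate lies on at most two tiles. Each entry of a residual matrix is an arc, drawn as a chord of its tile. The *terminals* are gates that lie on one tile and on the boundary of the disk.

**Lemma 10.** Consider a tile network with $N$ gates and $k$ terminals. In $\tilde O(N)$ time we can build a digraph with $\tilde O(k)$ arcs of integer length in which distances between terminals lie between $\mathrm{dist}/\alpha$ and $\mathrm{dist}$. Here $\alpha=O(L)$.

*Proof.* Fix a threshold $\theta$, either zero or a power of two. Call a path *short* if its length is at most $\theta$. We build a graph with $\tilde O(k)$ arcs that connects $x$ to $y$ whenever there is a short path from $x$ to $y$, and only if $\mathrm{dist}(x,y)=O(\theta L)$. Its arcs leaving terminals get length $\lceil\theta/2\rceil$, and its other arcs get length zero. The union of these graphs over all $O(L)$ thresholds proves the lemma.

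*Removing a path.* Let $Q$ be a short path between two terminals. Choose it shortest, and among shortest paths choose one with fewest arcs, using (T2). By (1), its chords do not cross. Delete the gates of $Q$ and cut the tiles along its chords. This splits the network into two tile networks. We must represent the short paths that use a deleted gate or cross a chord.

In each tile, the pieces between the chords form a tree, which we root. For a gate $i$ in a piece other than the root, let $\chi(i)$ be the chord between that piece and its parent. An arc $i\to j$ between different pieces crosses $\chi(i)$ or $\chi(j)$. Reversing all arcs exchanges these two cases, and reflection exchanges the two sides of $Q$. So consider the arcs that cross $\chi(i)$, with $i$ on the left of that chord.

For each such $i$, add a *seed* $\sigma_i$. It has an arc of length zero from $i$, and an arc of length $d(i,j)$ to each gate $j$ beyond $\chi(i)$. Keep the seed only if one of these gates, say $j_0$, has $d(i,j_0)\le\theta$. Order the seeds by the position of their chords on $Q$. Seeds with the same chord are ordered from its tail to its head.

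We claim that if $\sigma_i$ precedes $\sigma_{i'}$ and $j$ lies beyond $\chi(i')$, then
$$\mathrm{dist}(i,j)\le d(i',j)+2\theta.\tag{2}$$
Write $\chi(i)=a\to c$ and $\chi(i')=a'\to c'$. By (1),
$$d(i,c)\le d(i,j_0)+d(a,c)\quad\text{and}\quad d(a',j)\le d(a',c')+d(i',j).$$
If the chords differ, join these two arcs by the subpath of $Q$ from $c$ to $a'$. If the chords are equal and $j\ne j_0$, the arc $i\to j_0$ crosses either $i'\to j$ or $a\to j$, and we apply (1) once more. This proves (2).

The gates of $Q$, in order, form one more list of seeds, for which the analogue of (2) is immediate. Every short path that we must represent can be routed through a seed in one of these five lists.

*Connecting terminals to a list.* Replace the tiles and seeds by the sparse graphs of Lemma 8, so that lengths shrink by at most a factor of two. Process the seeds in order.

Around each seed not yet deleted, consider the balls $B_s$ of vertices that reach it within distance $s\theta$ in the remaining graph. Take the first $s$ for which $B_{s+1}$ has at most twice the volume of $B_s$. Here volume counts vertices and incident arcs, so $s=O(L)$. Label the unlabelled vertices of $B_{s+1}$ with this seed, and delete $B_s$. The work is charged to the deleted volume.

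Every labelled vertex is within distance $O(\theta L)$ of its label. If $x$ has a short path to a seed $\sigma$, then its label is no later than $\sigma$. To see this, consider the first time a vertex of the path is deleted: at that time $x\in B_{s+1}$.

Symmetrically, process the seeds in reverse order with outgoing balls. This gives $y$ a second label, no earlier than any seed from which $y$ has a short path.

Now create a directed path through the labels of the terminals, in seed order. Each terminal gets an arc to its first label and an arc from its second. These $O(k)$ arcs represent every short path through a seed of the list. By (2), any pair they connect is at distance $O(\theta L)$.

*Recursion.* If $k\le8$, use Dijkstra's algorithm directly. Otherwise divide the terminals into four consecutive quarters $A_1,\dots,A_4$. Below, a path *joins* two sets if it goes from either one to the other.

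If a short path joins two opposite quarters, remove such a path and recurse on both sides.

Otherwise, take the terminal of $A_2$ farthest from $A_3$ that is joined to $A_3$ by a short path, if there is one. Remove that path, and recurse on the side it cuts off. In the remaining network, do the same for $A_4$ and $A_1$. Now no short path joins the remaining terminals $T$ of $A_1\cup A_2$ to the remaining terminals $T'$ of $A_3\cup A_4$.

Recurse on the gates $v$ with $\mathrm{dist}(T,v)+\mathrm{dist}(v,T)\le\theta$, and separately on the corresponding set for $T'$. These sets contain all remaining short paths between terminals. They are disjoint, since a common gate would give a short path joining $T$ and $T'$.

All recursive calls are on disjoint sets of gates, and each has at most $k-\lfloor k/4\rfloor$ terminals. The depth is $O(\log k)$, which gives the stated bounds. ∎

**Lemma 11.** Drain takes $O(hN)+\tilde O(N\sqrt h)$ time.

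*Proof.* Drain makes $\tilde O(1)$ calls to Filter, and the searches in Filter take $\tilde O(N)$ time by Lemma 9. It remains to solve a level-$j$ problem.

Each edge of $M$ has two gates, one on each side. Direct each gate clockwise around its tile. Fix a flow $o$ on a spanning tree of $M$ that routes $y$.

Changing the profiles by a vector $\psi$ affects the ports in the same way as sending $-\psi(g)$ along each gate $g$. Every circulation in $M$ is a sum of face boundaries, and can be absorbed by adding a constant to $\psi$ on each tile.

Thus a solution is a vector $\psi$ that satisfies Lemma 1(a) in every tile. Its flow on an edge with gates $g,g'$, in the direction of $g$, is
$$u=o+\psi(g)-\psi(g').$$
We require $u=0$ outside $E_1\cup\dots\cup E_j$, and we minimize $\sum_{E_j}|u|$.

Given a feasible $\psi$, a further change $\delta$ must obey the current residual matrices. It must also agree on the two gates of every edge in $E_{j+1},\dots,E_\ell$. Identify those pairs of gates.

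Each component of $M^*-(E_1\cup\dots\cup E_j)$ is then a tile network whose terminals are its gates on $E_j$. The terminals lie on one face, because the component is either a single tile or disjoint from the separating cycle. Values on the terminals extend to a valid change exactly when $\delta(x')-\delta(x)\le\mathrm{dist}(x,x')$ for all terminals $x,x'$. One Dijkstra computation finds the extension.

Replace these constraints by the arcs of the graph from Lemma 10, and optimize using (T4). The resulting integer change is valid. Moreover, $1/\alpha$ times an optimal change satisfies the new constraints. By convexity, the gap to the optimum shrinks by a factor of $1-1/\alpha$. The gap is an integer, so $\tilde O(1)$ iterations reach the optimum exactly.

The instance splits over the components of $M^*-(E_1\cup\dots\cup E_{j-1})$. For a component with $N'$ edges, (T4) costs
$$\tilde O\big(\min\{N',h\sqrt{N'}\}^{1.1}\big)=\tilde O(N'\sqrt h),$$
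as one sees by treating $N'\le h^4$ and $N'>h^4$ separately.

Finally, we need a feasible starting point. At level $\ell$, the vector $\psi=0$ is feasible. If the level-$j$ problem is feasible, then every level above $j$ has optimum zero. Solving levels $\ell,\dots,j+1$ in turn therefore gives a starting point for level $j$. Taking $j=0$ gives the routing that Filter returns. Each level multiplies magnitudes by at most $2^{O(L)}$, so all numbers have $\tilde O(1)$ bits. ∎

We turn to Measure. We first record what (T1) gives for a set of $m$ nodes with $q$ outgoing edges, in a cubic graph whose dual is a simple triangulation.

Complete the corresponding triangles to a triangulation of size $O(m)$, and restrict its decomposition tree to them. This is a hierarchy of depth $O(\log m)$. Apart from the $q$ outgoing edges, only $O(m/z^2)$ of its tree vertices have $b(x)>z$. Each outgoing edge is counted $O(\log m)$ times. Hence
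$$\sum_x b(x)\log b(x)=O(m+q\log^2m),\qquad \sum_x b(x)^2=O((m+q^2)\log m).\tag{3}$$

**Lemma 12.** Let a connected plane graph have $m\le L^{O(1)}$ vertices and nonnegative dart lengths of $O(\log U+\log L)$ bits. The distances among $q$ vertices on one face can be computed in $O(m+q\log^2m+(m+q^2)(\log m)/\lambda^2)$ time.

*Proof.* For $q<3$, use [9]. Otherwise attach a new vertex to each of the $q$ vertices by an edge of length zero. Join the new vertices in a cycle inside the face, and triangulate the rest of the graph. Give these further edges a length greater than the sum of the original lengths.

The triangles outside the cycle are the nodes of a disk with $q$ ends and no supplies. By Lemma 1(a), its matrix is the required table. Apply Lemmas 2 and 7, together with (3). ∎

Call a tile *light* if it has at most $H/3$ nodes.

**Lemma 13.** Suppose the light tiles of a big part have $m$ nodes in total, and $k$ of its tiles are not light. After extending the profiles through the light tiles, Measure takes $O(m+m(\log h)/\lambda^2+(k+1)H)$ time.

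*Proof.* The flow in the light tiles is now explicit. Let $K$ be their dual, with residual capacities as lengths. By Lemma 1(a), we need the distances among the at most $h$ gates of the new disk. These are distances in the union of $K$ and the residual matrices of the other tiles.

Mark the gates of the new disk and of the other tiles. There are at most $(k+1)h$ of them. Triangulate $K$, compute an $r$-division with $r=h^4$, and discard the added edges. Keep a region explicitly if it has a marked vertex that is not a boundary vertex.

In each component of any other region, the boundary vertices lie on $O(1)$ faces. Attach a cycle in each of these faces, as in Lemma 12. That lemma gives the distances within one face. For two different faces, cut along each of the paths from (T3), which merges the faces, and apply the lemma again.

This replaces the component by $O(1)$ matrices satisfying (1). The cost is $O(r+r(\log r)/\lambda^2)$ per region.

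Now run Dijkstra's algorithm (T2) from each gate of the new disk. This takes
$$h\cdot\tilde O\big(m/\sqrt r+(k+1)hr\big)=O(m+(k+1)H)$$
time, provided $L^c$ exceeds the hidden factor. ∎

In line 3 of Algorithm 1, a profile is extended through a big part by one Dijkstra computation on the residual matrices of its tiles. This takes $\tilde O(N)$ time.

### 4.3 Running-Time Analysis

*Proof of Theorem 1.* Apply Lemma 2 to the hierarchy from (T1), with $q=3$. The plan is computed in $O(n)$ time. For every $z$, its gluings of size greater than $z$ have total size $O(n/z)$. By Lemma 7, the small parts cost
$$O\Big(\sum_{B\le H}\big(B\log B+B^2/\lambda^2\big)\Big)=O\big(n+n(\log H)/\lambda^2\big).$$

Every gluing in a big part has size greater than $h$. Indeed, either its result or one of its tiles has more than $h$ ends, or it is the only gluing in the part and has size greater than $H$.

So the values of $N$ over all big parts sum to $O(n/h)$. By Lemma 11, Drain takes $O(n)+\tilde O(n/\sqrt h)$ time in total. The hidden exponent does not depend on $c$, so this is $O(n)$ for large $c$.

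There are $O(n/H^2)$ big parts, and each contains more than $H/3$ nodes. A light tile therefore contains no big part. So the light tiles of different big parts are disjoint, and a profile is extended through each disk at most twice.

The tiles that are not light form a laminar family with $O(n/H)$ minimal members. Their number is therefore $O(n/H)$ plus the number of big parts. By Lemma 13, Measure takes $O(n+n(\log h)/\lambda^2)$ time in total.

There are $O(n/(H^2L))$ heavy edges. Each occurs in $O(L)$ gluings and in $O(1)$ of the regions of Lemma 13. Handling one such gluing of a small part, or one such region, with $\lambda=1$ costs $O(H^2)$. These costs sum to $O(n)$.

Since $\log H=O(\log L)$, the total running time is
$$O\Big(n+n\log L\cdot\min\Big\{1,\frac{\log U+\log L}{\log n}\Big\}\Big).$$
This is always $O(n\log\log(nU))$. It is $O(n)$ when $\log U=O(\log n/\log\log n)$. ∎

*Proof of Theorem 2.* We make the graph cubic in a different way. Subdivide the embedding barycentrically twice, giving capacity zero to the edges added inside faces. Then replace each node by a cycle of edges with sufficiently large capacity. The dual is a simple triangulation of diameter $O(\mathrm{diam})$.

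The edges outside a breadth-first tree of the dual form a spanning tree of the cubic graph. Root this tree at $t$. Each subtree has $O(\mathrm{diam})$ outgoing edges in the graph, because these edges form a fundamental cycle in the dual.

Partition the tree into $O(1+n/\mathrm{diam}^2)$ connected clusters, each with $O(\mathrm{diam}^2)$ nodes and at most three neighbouring clusters [7]. Omit $t$ from its cluster. Each cluster has $O(\mathrm{diam})$ outgoing edges. Give it the hierarchy of (3), and then merge it with the subtrees below it, one at a time.

Apply Lemma 2 to this hierarchy, and execute every gluing by Zip with $\lambda=1$. This needs only additions, subtractions and comparisons. By (3), each cluster costs $O(\mathrm{diam}^2\log(2+\mathrm{diam}))$, which gives the bound when $\mathrm{diam}^2\le n$. Otherwise, use a single cluster with $q=3$. ∎
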